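\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb,pdflscape}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{change}
\allowdisplaybreaks
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\K}{{\rm K}}
\newcommand{\val}{{\rm val}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr\,}}
\newenvironment{proof}{\vspace{1ex}\noindent\emph{Proof.}\hspace{0.5em}}{\hfill\rule{1ex}{1ex}\vspace{2ex}}
\newenvironment{bsmallmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
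\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{remark}[lemma]{Remark.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Dimensions of Paramodular and Klingen Cusp Forms\\[0.5ex] of Arbitrary Level}

\vspace{3ex}
\begin{minipage}{80ex}
\small\textbf{Abstract.} Let $N$ be any positive integer. We give explicit formulas for the dimension of the space of Siegel cusp forms of degree two and weight $\det^k\otimes\Sym^j$, for all $k\geq3$ and $j\geq0$, with respect to the paramodular group and the Klingen congruence subgroup of level $N$.
\end{minipage}
\vspace{3ex}
\end{center}

\section{Introduction}

In degree one, the dimension of $S_k(\Gamma_0(N))$ is given for every $N$ and every $k\geq2$ by a short combination of multiplicative functions of $N$. Our goal is to prove formulas of the same kind in degree two, for the paramodular groups and the Klingen congruence subgroups
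$$\K(N)=\begin{bmatrix}\Z&\Z&\Z&N^{-1}\Z\\ N\Z&\Z&\Z&\Z\\ N\Z&\Z&\Z&\Z\\ N\Z&N\Z&N\Z&\Z\end{bmatrix}\cap\Sp(4,\Q),\qquad \Gamma_0'(N)=\K(N)\cap\Sp(4,\Z).$$

For $k\geq5$, Hashimoto \cite{Has} and Wakatsuki \cite{Wa} expressed the dimension for any arithmetic group as a sum over its conjugacy classes. Explicit formulas for our two families have been available only in special levels. For $\K(N)$ they are due to Ibukiyama \cite{Ib85,Ib07} for prime $N$ and to Ibukiyama and Kitayama \cite{IK} for squarefree $N$ (see \cite[\S2]{Ib22} for the low weights); the case $N=4$ is in \cite{PY}. Beyond this, individual spaces have been computed in levels $8$ and $16$ \cite{PSY1,PSY2}, and by means of quinary lattices when some prime divides $N$ exactly once \cite{DPRT,ALRTV}. For $\Gamma_0'(N)$ there are formulas for prime $N$ \cite{HI,Ib07} and for $N=4$ \cite{RSY}. The last of these rests on counting fixed vectors in local representations. With higher levels in view, Cohen \cite{Co} counted the Klingen vectors of every level in depth zero supercuspidals. That paper was our starting point.

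We remove all restrictions on the level, for both families and all weights $(k,j)$ with $k\geq3$. We do not treat the weights $k\leq 2$, or the Siegel congruence subgroups. The framework is a comparison of Euler characteristics with the classification of the discrete spectrum, as in the level one work of Faber and van der Geer \cite{FG}, Petersen \cite{Pe} and Ta\"\i bi \cite{Ta}. Two observations make arbitrary level accessible. First, the paramodular problem becomes much simpler if one sums over all polarizations of degree $N$, that is, over the groups $\K(N/d^2)$. Every term is then a divisor sum, as in the trace formula of Skoruppa and Zagier \cite{SZ}. Second, one never needs the Klingen vectors in an individual representation. The endoscopic contribution depends on only a few singular orbital integrals, and these reduce to counting eigenlines of matrices modulo $N$.

Section 2 fixes notation. In section 3 we express the dimension through masses of torsion elements, fixed point counts on the boundary, and an endoscopic term. These are computed for $\K(N)$ in section 4 and for $\Gamma_0'(N)$ in section 5, and are collected in Table 1. The dimension formulas are Theorem \ref{main}. As an application, Corollary \ref{genus} lists the Klingen levels with no cusp form of weight three.

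\section{Setup}

We write $\varphi$, $\mu$, $\tau$ for the Euler, M\"obius and divisor functions, with $\tau=0$ off the integers. Let $\chi_D$ be the Kronecker symbol, $\Phi_n$ the cyclotomic polynomial, and $\kappa(N)$ the largest integer whose square divides $N$. Dirichlet convolution is denoted by $*$, and $\hat A=\sum A(N)N^{-s}$. Define polynomials $U_n$ by $U_n(z+z^{-1})=(z^n-z^{-n})/(z-z^{-1})$.

For $-2\leq x\leq2$ let $\gamma_x\in\SL(2,\Z)$ have finite order and trace $x$. Let $\nu_x(N)$ be its number of fixed points on $\PP^1(\Z/N)$. Put $\psi=\nu_2$ and $\nu_\infty(N)=\sum_{dd'=N}\varphi(\gcd(d,d'))$. Let $I=\{2,0,-1\}$ and
$$\epsilon_2(n)=n,\quad\epsilon_0=\chi_{-4},\quad\epsilon_{-1}=\chi_{-3},\qquad c_2=\tfrac1{12}\epsilon_2,\quad c_0=-\tfrac14\epsilon_0,\quad c_{-1}=-\tfrac13\epsilon_{-1}.$$
For odd $n\geq1$ the classical dimension formula in degree one reads
\begin{equation}\label{classical}
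\dim S_{n+1}(\Gamma_0(N))-\delta_{n,1}=\sum_{x\in I}c_x(n)\nu_x(N)-\tfrac12\nu_\infty(N).
\end{equation}
Comparing Euler factors gives, for $x\in I$,
\begin{equation}\label{series}
\hat\nu_x=\frac{\zeta(s)}{\zeta(2s)}\hat\epsilon_x,\qquad\hat\nu_\infty=\frac{\zeta(s)}{\zeta(2s)}\hat\kappa,\qquad\hat\kappa=\frac{\zeta(s)\zeta(2s-1)}{\zeta(2s)}.
\end{equation}

Let $\omega$ be the alternating form on $\Q^4$ with antidiagonal matrix $(1,1,-1,-1)$, and let $G={\rm PGSp}(4)\cong{\rm SO}(5)$. Throughout, $\Gamma$ is $\K(N)$ or $\Gamma_0'(N)$. The first is the symplectic group of the lattice $\Lambda=\Z^3\oplus N\Z$. The second is the stabilizer of a point of $\PP^3(\Z/N)$ in the symplectic group of $\Lambda=\Z^4$. Let $K=\prod K_p\subset G(\mathbb A_f)$ be the corresponding group of similitudes. It contains $\diag(1,g,\det g)$ for all $g\in\GL(2,\hat\Z)$.

Let $S_{k,j}(\Gamma)$ be the space of cusp forms of weight $\det^k\otimes\Sym^j$. It is zero for odd $j$, so we fix $k\geq3$ and an even $j\geq0$, and put
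$$a=k+j-1,\qquad b=k-2,\qquad u=a+b,\qquad v=a-b,\qquad\delta=\delta_{k,3}\delta_{j,0}.$$
Let $V$ be the representation of $\Sp(4)$ of highest weight $(a-2,b-1)$. Up to $X\mapsto-X$, the torsion elements of $\Sp(4,\Q)$ have the twelve characteristic polynomials $F_i$ listed in Table 1. If $F_i=(X^2-xX+1)(X^2-yX+1)$, then by Weyl's formula the trace on $V$ is the value of the polynomial
\begin{equation}\label{weyl}
t_i=\frac{U_a(x)U_b(y)-U_b(x)U_a(y)}{x-y}.
\end{equation}

The \emph{mass} of a set of conjugacy classes in an arithmetic group is the sum of the rational Euler characteristics of their centralizers. The Euler characteristic of the cohomology with coefficients in a representation is the sum, over torsion classes $\gamma$, of the mass of $\gamma$ times the trace of $\gamma^{-1}$; see \cite{Br}. The torsion classes of trace $x$ in $\SL(2,\Z)$ are those of $\gamma_x^{\pm1}$, and have total mass
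$$w_{\pm2}=-\tfrac1{12},\qquad w_{\pm1}=\tfrac13,\qquad w_0=\tfrac12.$$
Let $m_i$ be the mass of the torsion classes of $\Gamma$ with polynomial $F_i(X)$ or $F_i(-X)$.

We also need three finite sets describing the boundary.
\begin{itemize}
\item $Y_S$ is the set of $\Gamma$-orbits of bases $(e_1,e_2)$ of primitive isotropic planes in $\Lambda$. It carries an action of $\GL(2,\Z)$. Let $P_x$ be the number of fixed points of $\gamma_x$.
\item $Y_K$ is the set of $\Gamma$-orbits of triples $(e_1,e_2,e_3)$, where $e_1\in\Lambda$ is primitive and $e_2,e_3$ is a basis of $e_1^\perp/\Z e_1$ with $\omega(e_2,e_3)>0$. It carries an action of $\SL(2,\Z)$. Let $Q_x$ be the number of fixed points of $\gamma_x$.
\item $Y_B$ is the quotient of $Y_K$ by the matrices ${\bf n}(z)=\begin{bsmallmatrix}1&z\\&1\end{bsmallmatrix}$, $z\in\Z$. Let $B_\pm$ be the number of fixed points of $\pm1\in\SL(2,\Z)$.
\end{itemize}

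\section{The $L^2$ Euler characteristic}

Let $e_{(2)}$ be the Euler characteristic of the $L^2$ cohomology of $\Gamma\backslash\HH_2$ with coefficients in $V$. We compute it in two ways. By \cite{BC},
$$e_{(2)}=\sum_\pi m(\pi)\,e(\pi_\infty)\dim\pi_f^K,$$
where $\pi$ runs over the discrete spectrum of $G$ and $e(\pi_\infty)$ is the Euler characteristic of $H^*(\mathfrak g,{\rm U}(2);\pi_\infty\otimes V)$. The holomorphic and generic discrete series $D^h$ and $D^g$ with the infinitesimal character of $V$ have $e=-2$. The sum of $m(\pi)\dim\pi_f^K$ over $\pi_\infty=D^h$ is $\dim S_{k,j}(\Gamma)$.

Let $H=\PGL(2)\times\PGL(2)$, an endoscopic group of $G$. Let $\Sigma$ be the set of automorphic representations $\sigma=\sigma_1\boxtimes\sigma_2$ of $H$ such that $\sigma_1$ comes from a newform of weight $u+1$, and $\sigma_2$ either comes from a newform of weight $v+1$ or, if $j=0$, is a character. Put $s(\sigma)=1$ in the first case and $s(\sigma)=-1$ in the second. We use Arthur's classification \cite[Theorems 1.5.2 and 2.2.1]{Ar13}, made explicit for $G$ in \cite{Sc18,Sc20}. The packets with the infinitesimal character of $V$ are as follows.
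\begin{itemize}
\item[(G)] Packets of general type. The archimedean packet is $\{D^h,D^g\}$, and every member occurs once.
\item[(Y,P)] One packet for each $\sigma\in\Sigma$. The local packets are $\{\pi^+,\pi^-\}$, where $\pi^-$ may be zero. A tensor product occurs, and then once, exactly when the product of its signs has a value prescribed by $\sigma$. This value is $1$ if $s(\sigma)=1$. We have $\pi_\infty^-=D^h$. If $s(\sigma)=1$ then $\pi^+_\infty=D^g$. Otherwise $\pi_\infty^+$ has one-dimensional cohomology in degrees $2$ and $4$, so $e(\pi^+_\infty)=2$. If $f^H$ is a transfer of $f\in C_c^\infty(G(\Q_p))$, then
\begin{equation}\label{charid}
\tr\sigma_p(f^H)=\tr\pi_p^+(f)-s(\sigma)\,\tr\pi_p^-(f).
\end{equation}
\item[(Q)] For $k=3$, packets of Soudry type. Each is attached to a cuspidal representation $\pi'$ of $\GL(2)$ induced from a quadratic field $L$, whose central character is the character $\eta$ of $L$.
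\item[(F)] For $\delta=1$, the characters of $G$. They have $e=4$.
\end{itemize}
Define the endoscopic term
$$E=\sum_{\sigma\in\Sigma}s(\sigma)\Theta_\sigma,\qquad\Theta_\sigma=\prod_p\left(\dim(\pi_p^+)^{K_p}-s(\sigma)\dim(\pi_p^-)^{K_p}\right).$$

\begin{proposition}\label{spectral}
We have $e_{(2)}=-4\dim S_{k,j}(\Gamma)-2E+4\delta$.
\end{proposition}

\begin{proof}
A packet of type (G) contributes to $e_{(2)}$ exactly $-4$ times its contribution to $\dim S_{k,j}(\Gamma)$. For $\sigma\in\Sigma$, let $n^\pm$ be the total dimension of the $K$-fixed vectors occurring with $\pi_\infty^\pm$. If $s(\sigma)=1$ then $n^+-n^-=\Theta_\sigma$, and the contribution is $-2n^+-2n^-$. If $s(\sigma)=-1$ then $n^++n^-=\Theta_\sigma$, and the contribution is $2n^+-2n^-$. In both cases it equals $-4n^--2s(\sigma)\Theta_\sigma$. The only character with a $K$-fixed vector is the trivial one, which gives $4\delta$.

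It remains to show that a representation $\pi$ of type (Q) has no $K$-fixed vector. Let $p$ ramify in $L$. We claim that each constituent of $\pi_p|_{\Sp(4)}$ is a subquotient of the Weil representation $\mathcal S(L_p^2)$ attached to some multiple of the norm form. If $\pi$ is cuspidal this holds because $\pi$ is a theta lift, by \cite{So}. If $\pi$ is residual, its constant term embeds each constituent in $|\cdot|^{-1}\eta_p\rtimes\xi$, with $\xi$ a constituent of $\pi'_p|_{\SL(2)}$; see \cite{Ki}. Now $\xi$ is a quotient of a Weil representation $\mathcal S(L_p)$, so restriction to $0\times L_p$ gives a nonzero map $\mathcal S(L_p^2)\to|\cdot|^{-1}\eta_p\rtimes\xi$. As $\xi$ is tempered, the target has a unique irreducible subrepresentation. The claim follows.

On the middle $\SL(2)$, the representation $\mathcal S(L_p^2)$ is a multiple of $\mathcal S(L_p)$. The Jacquet module of the latter is the ramified character $\eta_p|\cdot|$. So it has no $\SL(2,\Z_p)$-fixed vector, and $\pi_p^{K_p}=0$.
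\end{proof}

\begin{proposition}\label{geometric}
We have
$$e_{(2)}=\sum_{i=1}^{12}m_it_i+\sum_{x=-2}^2w_x\big(U_b(x)-U_a(x)\big)Q_x+\sum_{x\in I}\big(c_x(u)-c_x(v)\big)P_x-\frac{B_++(-1)^kB_-}2.$$
\end{proposition}

\begin{proof}
By \cite{GHM,Na}, $L^2$ cohomology is the cohomology of the middle weighted complex on the reductive Borel--Serre compactification. (Since $\Gamma$ has torsion, apply this to a neat normal subgroup and take invariants.) Along the stratum of a parabolic subgroup with nilradical $\mathfrak u$, the cohomology of this complex is a truncation of $H^*(\mathfrak u,V)$. By Kostant's theorem the summands of $H^*(\mathfrak u,V)$ have highest weights $(\alpha-2,\beta-1)$, where $(\alpha,\beta)$ is a Weyl translate of $(a,b)$ that is dominant for the Levi subgroup. The degree is the length of the Weyl element. The truncation retains $\alpha>0$ for the Klingen parabolic, $\alpha+\beta>0$ for the Siegel parabolic, and imposes both conditions for the Borel subgroup. We add the compactly supported Euler characteristics of the strata. On oriented strata these equal the ordinary ones, by duality.

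The open stratum gives $\sum m_it_i$. The Klingen stratum is $\SL(2,\Z)\backslash(Y_K\times\HH_1)$. Here $(a,b)$ and $(b,a)$ survive, so the virtual coefficient system is $\Sym^{b-1}-\Sym^{a-1}$. This gives the second sum.

The Siegel stratum is $\GL(2,\Z)\backslash(Y_S\times\HH_1)$. Here $(a,b)$ and $(a,-b)$ survive, and the coefficients are $\Sym^{v-1}\otimes\det^{b-1}-\Sym^{u-1}\otimes\det^{-b-1}$. Since $u$ and $v$ are odd, this virtual character vanishes on the torsion elements of determinant $-1$. So the contribution is half of the one for $\SL(2,\Z)$, namely $\frac12\sum_xw_x(U_v(x)-U_u(x))P_x$. The terms $x$ and $-x$ agree, and $U_n(x)=\epsilon_x(n)$ for $x\in I$. This gives the third sum.

The Borel stratum is $\{\pm1\}\backslash Y_B$. Here $(a,b)$, $(b,a)$, $(a,-b)$ survive, with signs $+,-,-$, and $-1$ acts on $(\alpha,\beta)$ by $(-1)^{\beta-1}$. This gives the last term.
\end{proof}

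For both families we will find numbers $O_{x,y}$ such that
\begin{equation}\label{shape}
E=\sum_{x,y\in I}c_x(u)c_y(v)O_{x,y}-\frac12\sum_{x\in I}\big(c_x(u)+c_x(v)\big)P_x+\frac14B_+.
\end{equation}
The two propositions then give $\dim S_{k,j}(\Gamma)=\delta+\mathcal D$, where
\begin{equation}\label{master}
\begin{split}
\mathcal D={}&-\frac14\sum_{i=1}^{12}m_it_i-\frac12\sum_{x,y\in I}c_x(u)c_y(v)O_{x,y}+\frac12\sum_{x\in I}c_x(v)P_x\\
&+\frac14\sum_{x=-2}^2w_x\big(U_a(x)-U_b(x)\big)Q_x+\frac{(-1)^k}8B_-.
\end{split}
\end{equation}

\section{The groups $\K(N)$}

Consider all lattices $\Lambda$ of rank four with an integral alternating form $\omega$ of Pfaffian $\pm N$. There is one for each $d$ with $d^2\mid N$, and its automorphism group is $\K(N/d^2)$. For any invariant $A$ of $\Gamma$ we put
$$A^*(N)=\sum_{d^2\mid N}A(\K(N/d^2)).$$
Computing $A^*$ thus requires no condition on the elementary divisors of $\omega$.

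\subsection{Masses}

\begin{proposition}\label{masses}
The numbers $m_i^*(N)$ are as in Table 1.
\end{proposition}

\begin{proof}
We sum the Euler characteristics of the automorphism groups of the triples $(\Lambda,\omega,\gamma)$ with polynomial $F_i$. The result is to be doubled when $F_i(X)\neq F_i(-X)$.

\emph{The case $i=1$.} The Euler characteristic of $\Sp(4,\Z)$ is $\zeta(-1)\zeta(-3)=-1/1440$. The group $\Gamma_0'(N)$ has index $|\PP^3(\Z/N)|$ in $\Sp(4,\Z)$ and index $\psi(N)$ in $\K(N)$. So $\K(N)$ has Euler characteristic $-N^2\prod_{p\mid N}(1+p^{-2})/1440$, and summing gives the entry.

\emph{The cases $i=2,3,4,5,8,9$.} Here $\Lambda\otimes\Q=W_1\perp W_2$, and $\gamma$ has distinct traces $x,y$ on the two planes. Let $\Lambda_r=\Lambda\cap W_r$, on which $\omega$ is $d_r>0$ times a unimodular form. The \emph{glue group} $C=\Lambda/(\Lambda_1\oplus\Lambda_2)$ is the graph of an isomorphism between $\gamma$-submodules of $W_1/\Lambda_1$ and $W_2/\Lambda_2$. Since Euler characteristics are multiplicative in finite index, the mass is $w_xw_y$ times the number of $(d_1,d_2,C)$ such that $\omega$ is integral on $\Lambda$ and $d_1d_2=N|C|$.

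The group $C$ is killed by both minimal polynomials. Hence the nonzero possibilities are as follows. There are $9$ of order $2$ for $i=2$, there are $3$ of order $2$ for $i=3$, and there are $8$ of order $3$ for $i=4$. Of type $(\Z/2)^2$ there are $|\GL(2,\mathbb F_2)|=6$ for $i=2$ and $|\mathbb F_4^\times|=3$ for $i=9$.

For $C=0$ there are $\tau(N)$ pairs $(d_1,d_2)$. If $C$ has prime order $p$, integrality means that $p$ divides $d_1$ and $d_2$, so there are $\tau(N/p)$ pairs. If $C\cong(\Z/2)^2$, it means that $d_1/2$ and $d_2/2$ are integers of the same parity, so there are $\tau(N)-2\tau(N/2)+2\tau(N/4)$ pairs. This gives the six entries.

\emph{The cases $i=10,11,12$.} Now $\Lambda\cong\Z[\zeta]$, where $\zeta$ has order $5$, $8$ or $12$. Let $\OO$ be the ring of integers of the real subfield, of discriminant $D=5$, $8$ or $12$ and class number one. The invariant integral forms are
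$$\omega(z,z')={\rm Tr}\frac{\xi z\bar z'}{(\zeta-\zeta^{-1})\sqrt D},\qquad\xi\in\OO,$$
and the Pfaffian is $\pm N_{\OO/\Z}(\xi)$. The element $\xi$ is determined up to relative norms of units. These are the totally positive units, which have index $4$, $4$, $2$ in $\OO^\times$. The automorphism groups have orders $10$, $8$, $12$. So the mass is $\frac4{10}$, $\frac48$, $\frac2{12}$ times the number $\sum_{d\mid N}\chi_D(d)$ of ideals of norm $N$.

\emph{The cases $i=6,7$} (compare \cite{EGM}). Now $\Lambda\cong\OO^2$, with $\OO$ of discriminant $-D=-4$ or $-3$. Put $\chi=\chi_{-D}$. The forms are $\omega={\rm Tr}(h/\sqrt{-D})$, where $h=\begin{bsmallmatrix}x&z\\ \bar z&y\end{bsmallmatrix}$ is an integral Hermitian matrix of determinant $\pm N$. Let $r(\Delta)$ be the mass of those of determinant $\Delta$, and let $\alpha_p(\Delta)$ be the local density of $xy-z\bar z=\Delta$.

The group $\SL(2)$ over $\OO$ and the stabilizers ${\rm SU}(h)$ are simply connected. So Siegel's mass formula \cite{BR} says that, in each real orbit, the covolumes of the stabilizers of the integral classes add up to a constant times $\prod_p\alpha_p(\Delta)$. Here the measure on ${\rm SU}(h)$ is the quotient of a fixed Haar measure by $dh/d(\det h)$. It is $|\Delta|^{-1}$ times a fixed measure, compatible between ${\rm SU}(2)$ and ${\rm SU}(1,1)$. Relative to compatible measures, the Euler--Poincar\'e measure of ${\rm SU}(1,1)$ is $-2$ times that of ${\rm SU}(2)$. There are two real orbits if $\Delta>0$ and one if $\Delta<0$. Therefore
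$$r(\Delta)=c\,\Delta\prod_p\alpha_p(\Delta),$$
with one constant $c$ for both signs. Since $xy=t$ has density $(1-p^{-1})(1+\val(t))$, integration over $z$ gives
$$\alpha_p(\Delta)=\begin{cases}(1-\chi(p)p^{-2})\sum_{m=0}^{\val(\Delta)}\chi(p)^mp^{-m}&\text{ if }p\nmid D,\\ 1-\chi(\Delta|\Delta|_p)\,|\Delta|_p/D&\text{ if }p\mid D.\end{cases}$$
As $\chi$ is odd, it follows that
$$r(N)+r(-N)=-\frac{2r(1)}{D-1}\sum_{d\mid N}d\chi(d).$$
The only classes of determinant $1$ are those of $\pm1_2$, each with $2|\OO^\times|^2$ automorphisms. So $r(1)=1/16$ or $1/36$, which completes the proof.
\end{proof}

\subsection{The boundary and the endoscopic term}

The cusps of $\K(N)$ are described in \cite{PY}. We need only the following count.

\begin{lemma}\label{paraboundary}
The numbers $P_x^*$, $Q_x^*$, $B_-^*$ are as in Table 1, and $B_+^*=\kappa*\kappa$.
\end{lemma}

\begin{proof}
Extend a pair $(e_1,e_2)$ to a basis of $\Lambda$ so that the matrix $A=(\omega(e_r,e_{s+2}))$ has determinant $N$. A complete set of invariants consists of the lattice $A\Z^2$ and the class of $\omega(e_3,e_4)$ modulo the content $t$ of $A$. The group $\SL(2,\Z)$ fixes the second invariant, and the lattices of content $t$ correspond to the points of $\PP^1(\Z/(N/t^2))$. Hence $P_x^*=\sum_{t^2\mid N}t\,\nu_x(N/t^2)$, which is $\kappa*\epsilon_x$ by \eqref{series}.

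Lift a triple $(e_1,e_2,e_3)$ and extend it to a basis with $t=\omega(e_1,e_4)>0$. Then $\omega(e_2,e_3)=N/t$. A complete set of invariants consists of $t$ and the vector $(\omega(e_2,e_4),\omega(e_3,e_4))$ modulo $g=\gcd(t,N/t)$. So the union of the sets $Y_K$ is $\coprod_{t\mid N}(\Z/g)^2$, with the standard action of $\SL(2,\Z)$. This gives $Q_x^*$.

The matrices ${\bf n}(z)$ have $\sum_{y\bmod g}\gcd(y,g)$ orbits on $(\Z/g)^2$. Of these, $-1$ fixes $1$, $3$ or $4$ according as $\gcd(g,4)$ is $1$, $2$ or $4$. This gives $B_-^*$, and shows that the Dirichlet series of $B_+^*$ is $\zeta(s)^2\zeta(2s-1)^2/\zeta(2s)^2=\hat\kappa^2$.
\end{proof}

\begin{proposition}\label{paraendo}
The starred form of \eqref{shape} holds with $O^*_{x,y}=\epsilon_x*\epsilon_y$.
\end{proposition}

\begin{proof}
We use the local newform theory of \cite[\S7.5 and Table A.12]{RS}, in the form given in \cite{Sc18,Sc20}. The representations $\pi_p^-$ have no paramodular vectors. Let $a_r$ be the conductor exponent of $\sigma_{r,p}$. The series $\sum_n\dim(\pi_p^+)^{\K(p^n)}X^n$ equals
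$$\frac{X^{a_1+a_2}}{(1-X)^2(1-X^2)}\ \text{ if }s(\sigma)=1,\qquad\frac{X^{a_1}}{(1-X)(1-X^2)}\ \text{ if $\sigma_{2,p}$ is an unramified character},$$
and it vanishes if $\sigma_{2,p}$ is a ramified character. So among characters only $\sigma_2=1$ contributes. Let $A_n=\sum_N\dim S^{\rm new}_{n+1}(\Gamma_0(N))N^{-s}$. The Dirichlet series of $E^*$ is then $C_uC_v$, where
$$C_n=\frac{\zeta(2s)}{\zeta(s)}\left(\zeta(s)^2A_n-\delta_{n,1}\zeta(s)\right)=\sum_{x\in I}c_x(n)\hat\epsilon_x-\tfrac12\hat\kappa$$
by \eqref{classical} and \eqref{series}. Now multiply out and use Lemma \ref{paraboundary}.
\end{proof}

\section{The groups $\Gamma_0'(N)$}

Here each invariant will be its value for $N=1$ times a product of local factors, one for each prime power $q=p^n>1$ exactly dividing $N$. We fix $q$, and write $\psi$, $\nu_x$, $\nu_\infty$ for the values at $q$. Let $\rho_i$ be the number of roots of $F_i$ in $\Z/q$. For $\gamma\in\GL(m,\Z_p)$, let $\theta(\gamma)$ be its number of fixed points on $\PP^{m-1}(\Z/q)$. This depends only on the $\Z_p[\gamma]$-module $\Z_p^m$. For $m=4$ it is the local factor of the permutation character of $\Sp(4,\Z)$ on the cosets of $\Gamma_0'(N)$. Valuations on $\Z/q$ take values in $[0,n]$.

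\subsection{Counting eigenlines}

\begin{lemma}\label{theta}
a) If the characteristic polynomials of $\gamma$ and $\gamma'$ are coprime modulo $p$, then $\theta(\gamma\oplus\gamma')=\theta(\gamma)+\theta(\gamma')$.

b) If the module is free of rank $r$ over $\Z_p[X]/(F)$ with $F$ monic, then $\theta$ is $|\PP^{r-1}(\Z/q)|$ times the number of roots of $F$ in $\Z/q$.

c) If $p=2-x$, then $\theta({\bf n}(z)\oplus\gamma_x)=p\,\theta({\bf n}(z))+\delta_{n,1}$.

d) If $\eta$ is an unramified character with $\eta^2=1$, then
$$\int_{\Z_p}\theta({\bf n}(z))\eta(z)\,dz=\frac{1+\eta(q)}2\,\nu_\infty\int_{\Z_p}\eta(z)\,dz.$$
\end{lemma}

\begin{proof}
a) An eigenline lies in one of the two summands.

b) The eigenvalue $\lambda$ of a primitive vector is a root of $F$. The eigenvectors for such a $\lambda$ are the multiples of $F(X)/(X-\lambda)$, and form a free summand of rank $r$.

c) Every eigenvalue $\lambda$ is $1$ modulo $p$. The kernel of $\gamma_x-\lambda$ modulo $q$ then has order $p$, and contains a primitive vector only if $n=1$.

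d) A line whose second coordinate has valuation $l$ is fixed if and only if $\val(z)\geq n-2l$. There are $q$ such lines for $l=0$ and $\varphi(p^{n-l})$ for $l>0$. So the ratio of the integrals is $\sum_{l=0}^n\varphi(p^{\min(l,n-l)})\eta(p)^{\max(0,n-2l)}$, which is as claimed.
\end{proof}

\begin{proposition}\label{klmasses}
The local factors of the $m_i$ are as in Table 1.
\end{proposition}

\begin{proof}
The mass $m_i$ is obtained by weighting each class of $\Sp(4,\Z)$ with its number of fixed points on $\PP^3(\Z/N)$. The modules that occur are given by the proof of Proposition \ref{masses} with $N=1$. There the glue group is zero unless $i=2$ or $9$, when it may be $(\Z/2)^2$. So Lemma \ref{theta} gives every factor except those for $i=2,9$ at $p=2$. The polynomial $F_9$ has no root modulo $2$, so its factor is $0=\rho_9$.

Let $i=2$ and $p=2$. The split module has mass $1/144$. It has $\theta=5\psi$ if $n=1$. If $n>1$, one component of a primitive eigenvector is primitive and the other is killed by $2$, so $\theta=8\psi$. The glued module has mass $6/144$ and is free over $\Z[X]/(X^2-1)$. It has $\theta=\psi$, $2\psi$, $4\psi$ for $n=1$, $n=2$, $n\geq3$.
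\end{proof}

\subsection{The boundary}

For $R=S,K,B$ we have $Y_R=U_R(\Z)\backslash\PP^3(\Z/N)$, where $U_R$ is the unipotent radical of the Siegel, Klingen or Borel parabolic. This is a product of local sets. By Burnside's lemma, the number of local fixed points of a Levi element $\gamma$ is the average of $\theta$ over $U_R(\Z_p)\gamma$.

For integers $n_1,n_2,n_3\geq0$ with sum $n$, put $l=\min(n_2,n_3)$, $l'=\max(n_2,n_3)$, and
\begin{equation}\label{T}
T(n_1,n_2,n_3)=\psi(p^{n_2})\varphi(p^l)\cdot\begin{cases}p^l&\text{ if }n_1=0,\\ \varphi(p^{\min(n_1+l,\,l')})&\text{ if }n_1>0.\end{cases}
\end{equation}

\begin{proposition}\label{klboundary}
The local factors of $P_x$, $Q_x$ and $B_-$ are as in Table 1.
\end{proposition}

\begin{proof}
\emph{The factors $P_x$ and $B_-$.} Write a primitive vector as $(\xi,\xi')$, where $\xi'=d\xi_0$ with $dd'=q$ and $\xi_0$ primitive modulo $d'$. The group $U_S$ changes $\xi$ by an arbitrary multiple of $d$. So $Y_S$ consists of the pairs of primitive vectors modulo $d$ and modulo $d'$, up to a common unit. Above each pair of lines there are $\varphi(\gcd(d,d'))$ points. They are fixed by $g\in\GL(2)$ exactly when the lines are eigenlines of $g$ and of its contragredient, with eigenvalues congruent modulo $\gcd(d,d')$. This gives $P_x$.

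Next, $B_-$ is the average over $c\in\Z_p$ of this count for $g=\begin{bsmallmatrix}1&c\\&-1\end{bsmallmatrix}$. For odd $p$ we get $2\nu_\infty$. Let $p=2$. If $c$ is odd, the pairs of eigenlines correspond to the roots of $X^2-1$ modulo $\max(d,d')$. The count is then $2,5,12,20$ for $n=1,2,3,4$, and $4\nu_\infty$ for $n\geq5$. If $c$ is even, $g$ has three eigenlines modulo $2$, and two for each eigenvalue $\pm1$ modulo higher powers of $2$. The count is then $6,17,32,48$, and $8\nu_\infty$ for $n\geq5$.

\emph{The factors $Q_{\pm2}$.} The group $U_K$ acts by
$$(\alpha,\xi,d)\mapsto(\alpha+\langle r,\xi\rangle+zd,\ \xi+dr,\ d),\qquad r\in\Z_p^2,\ z\in\Z_p,$$
where $\langle\,,\rangle$ is a unimodular alternating form. Define $n_1=\min(\val(\xi),\val(d))$ and $n_1+n_2=\val(d)$. The orbit of a primitive vector determines the primitive vector $\xi/p^{n_1}$ modulo $p^{n_2}$ and the unit $d/p^{n_1+n_2}$ modulo $p^{n_3}$. Once $\xi$ is fixed, the remaining invariant is $\alpha$ modulo $p^{n_1+l}$. It is arbitrary if $n_1=0$ and a unit otherwise.

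An element of $U_K$ carrying $\xi$ to a multiple of itself can be chosen with $\langle r,\xi\rangle=0$. Hence a unit $\lambda$ fixes the orbit if and only if $\lambda\equiv1$ modulo $p^{\max(n_1+l,\,l')}$. Dividing by units leaves $T(n_1,n_2,n_3)$ points of $Y_K$. For the same reason, $\xi\mapsto-\xi$ fixes such a point if and only if some $\lambda$ is $-1$ modulo $p^{n_2}$ and $1$ modulo $p^{\max(n_3,n_1+l)}$. This is equivalent to $\min(n_2,n-n_2)\leq\val(2)$.

\emph{The factors $Q_x$ with $|x|\leq1$.} We average $\theta$ over $U_K(\Z_p)\,\diag(1,\gamma_x,1)$. If $r\in(\gamma_x-1)\Z_p^2$, the element is conjugate to ${\bf n}(z')\oplus\gamma_x$, where $z'-z$ depends only on $r$. For $p\neq2-x$ this always holds, and Lemma \ref{theta} gives $\nu_\infty+\nu_x$. For $p=2-x$ it holds with probability $1/p$. For the other $r$, the pairing $\langle r,(\gamma_x-1)r\rangle$ is a unit, so the last basis vector is a cyclic vector. Then $\theta$ is the number $\rho$ of roots of $(X-1)^2(X^2-xX+1)$, which is $1$ if $n=1$ and $p^{\lceil n/2\rceil}$ otherwise. The average is $\nu_\infty+\delta_{n,1}/p+(1-1/p)\rho$, as in the table.
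\end{proof}

\subsection{The endoscopic term}

\begin{proposition}\label{klendo}
Formula \eqref{shape} holds, with the local factors of $O_{x,y}$ given in Table 1.
\end{proposition}

\begin{proof}
Give $G(\Z_p)$ volume one, let $1_p$ be its characteristic function, and let $f_p=\theta\cdot1_p$, with $\theta=1$ for $p\nmid N$. Then $\tr\pi_p(f_p)=\dim\pi_p^{K_p}$. By \eqref{charid},
$$E=\sum_{\sigma\in\Sigma}s(\sigma)\prod_p\tr\sigma_p(f_p^H).$$
We apply the Eichler--Selberg formula, in the adelic form of \cite[Theorem 6.1]{Ar89}, to each factor of $H$. For $\PGL(2)$ its terms are the orbital integrals at the identity and at the $\R$-elliptic rational classes, and the constant terms at $\diag(t,1)$ for $t\in\Q_{>0}$. We denote the constant term at $t=1$ by $\infty$. Thus
$$E=\sum_{g=(g_1,g_2)}c(g)\prod_pD_{g,p}(f_p),$$
where $g$ runs over pairs of such terms, $c(g)$ is independent of $N$, and $D_{g,p}(f)$ is the local distribution attached to $g$, evaluated at $f^H$. By the fundamental lemma \cite{Ha}, $1_p$ transfers to the characteristic function of $H(\Z_p)$. So for $N=1$ this sum is, term by term, the product of the formulas \eqref{classical} for $n=u$ and $n=v$.

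Let $z_r$ be the ratio of the eigenvalues of $g_r$. Then $g$ corresponds to elements of ${\rm SO}(5)$ with eigenvalues $z_1^{\pm1},z_2^{\pm1},1$ and spinor norm $\det g_1\det g_2$. Since $f_p$ is supported on $G(\Z_p)$, a pair can contribute only if $z_1,z_2$ are roots of unity and $\det g_1,\det g_2$ have the same squarefree part $d$. In particular the corresponding elements come from $\Sp(4)$. If $d=1$, each $g_r$ is $\infty$ or one of the $\gamma_x$ with $x\in I$. If $d>1$, each $g_r$ has order $2$, or order $4$ with $d=2$, or order $6$ with $d=3$. In that case $D_{g,p}(1_p)=0$ for $p\mid d$. It therefore suffices to prove
\begin{equation}\label{ratio}
D_{g,p}(f_p)=\lambda\,D_{g,p}(1_p),
\end{equation}
with $\lambda$ the asserted local factor when $d=1$, and with some $\lambda$ when $p\mid d$.

Suppose first that some $g_r$ is $\infty$. Transfer commutes with parabolic descent. So $D_{g,p}(f)$ is the orbital integral at $\gamma_x$ of the constant term of $f$ along the Siegel parabolic, or the value at $1$ of its constant term along the Borel subgroup. The constant term of $f_p$ is the permutation character of the local set $Y_S$ or $Y_B$. The integral conjugates of $\gamma_x$ form a single integral class. Hence $\lambda$ is the local factor of $P_x$ or of $B_+$.

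For the other pairs we use the following fact.
\begin{quote}
$(*)$ $D_{g,p}$ is a linear combination of orbital integrals at elements whose semisimple part $\gamma$ corresponds to $g$, and whose unipotent part lies in a class of dimension $\dim G_\gamma-\dim H_g$ in the centralizer $G_\gamma$.
\end{quote}
To see this, take a small regular elliptic element $Z$ of the Lie algebra of $H_g$. Expand both sides of the matching identity at $g\exp(t^2Z)$ in Shalika germs on the centralizers. The germ of a unipotent class of dimension $m$ is homogeneous of degree $-m$ in $|t|$, and the germ of the trivial class of $H_g$ is a nonzero constant. The transfer factor is homogeneous of degree $\dim G_\gamma-\dim H_g$; see \cite{LS}. Comparing the terms of degree zero gives $(*)$.

\emph{Case 1: $g_1$ and $g_2$ are not conjugate.} The two dimensions in $(*)$ agree, so only semisimple elements occur. Their polynomial is $F_6$, $F_7$ or $F_{12}$ if $d=1$, and $F_{11}$ or $F_9$ if $d>1$. As in Proposition \ref{klmasses}, $\theta$ is constant on these elements. So \eqref{ratio} holds. For $g=(\gamma_x,\gamma_y)$ the constant is $\nu_x\nu_y$.

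\emph{Case 2: $g=(1,1)$.} The class in $(*)$ has dimension $4$, so it is the class of transvections. Its invariant measure is homogeneous of degree $2$. Hence $\lambda$ is the average of $\theta$ over the maps $(\alpha,\xi,d')\mapsto(\alpha+zd',\xi,d')$, where $\val(z)\geq i$ has probability $p^{-2i}$. Such a map fixes the line through a primitive vector if and only if
$$\val(z)+2n_1+n_2\geq n,$$
with $n_1,n_2$ as in the previous proof. For a random primitive vector in $\Z_p^4$, the three summands are independent. With $t=1/p$, their sum has probability generating function
$$\frac{1-t^2}{1-t^2X}\cdot\frac{(1-t^3)(1-t^4X^2)}{(1-t^4)(1-t^3X^2)}\cdot\frac{(1-t)(1-t^3X)}{(1-t^3)(1-tX)},$$
which equals
$$\frac{1-t}{1+t^2}\left(\frac{(1+t)^2}{1-tX}-\frac{2t+t^2+(t^2+2t^3)X}{1-t^3X^2}\right).$$
Summing the coefficients of $X^i$ for $i\geq n$ and multiplying by $|\PP^3(\Z/q)|=q^3(1+t)(1+t^2)$ gives the entry $O_{2,2}$.

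\emph{Case 3: $g_1=g_2\neq1$.} Let $\eta$ be the character of $\Q_p^\times$ attached to the field $\Q(g_1)$. Here $\gamma=1\oplus\gamma'$ on $W_1\perp W_2$, where $\gamma'\in\SL(2)$ has the same order as $g_1$. The elements in $(*)$ are conjugate to $y={\bf n}(z)\oplus y'$ with $z\neq0$. Here $y'=\gamma'$, except that $y'=-{\bf n}(z')$ with $z'\neq0$ if $\gamma'=-1$.

Conjugating the first block of a nearby regular element by $h\in\GL(W_1)$ changes its rational class exactly when $\eta(\det h)=-1$, and so multiplies the transfer factor by $\eta(\det h)$. As in \cite{LL}, it follows that $D_{g,p}$ is a multiple of the integral over the classes of the elements $y$ against $\eta(z)\,dz$, or against $\eta(zz')\,dz\,dz'$. Unfolding, we get a weighted sum over the $G_\gamma$-orbits of lattices $\Lambda$ that are self-dual up to a scalar. Put $\Lambda_r=\Lambda\cap W_r$. The term for $\Lambda$ is the integral of $\theta(y|_\Lambda)$ over those $y$ that preserve $\Lambda$, where the unipotent blocks are written in bases of the $\Lambda_r$ and averaged over $\SL(\Lambda_r)$.

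Rescale the form so that $\Lambda$ is self-dual. Then $\Lambda$ is the graph of an isomorphism
$$p^{-l}\Lambda_1/\Lambda_1\to p^{-l}\Lambda_2/\Lambda_2$$
for some $l\geq0$. If $y$ preserves $\Lambda$, this isomorphism intertwines the two blocks, so $p^l$ divides $2-\tr\gamma'$.

Suppose that $\eta$ is unramified. Every $p\mid d$ ramifies in $\Q(g_1)$, so we are in the case $d=1$, and $l=0$. There is a single orbit of lattices, and parts a) and d) of Lemma \ref{theta} give the general entries for $O_{0,0}$ and $O_{-1,-1}$.

Suppose that $\eta$ is ramified. If $p^l\leq2$, then $\diag(\varepsilon,1)\oplus1$ preserves $\Lambda$ for every unit $\varepsilon$. So $\theta(y|_\Lambda)$ is unchanged by $z\mapsto\varepsilon z$, and $\Lambda$ contributes zero to both sides of \eqref{ratio}. There remain the cases $p^l=3$ with $\gamma'$ of order $3$, and $p^l=4$ with $\gamma'=-1$.

In these two cases neither block is scalar modulo $p$. This is clear in the first. In the second, $(y-1)/2$ would otherwise be nilpotent modulo $2$ on one block and invertible on the other. So both $p^{-l}\Lambda_r$ are cyclic modules, and we can choose generators whose sum lies in $\Lambda$. This sum generates a submodule whose index in $p^{-l}(\Lambda_1\oplus\Lambda_2)$ is the resultant of the two characteristic polynomials, namely $9$ or $16$. That is also the index $p^{2l}$ of $\Lambda$. Hence $\Lambda$ is cyclic, and $\theta(y|_\Lambda)$ is the constant $\rho_4$ or $\rho_2$. This proves \eqref{ratio} and gives the exceptional entries.
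\end{proof}

\section{Main result}

Recall that the coefficients in \eqref{master} depend only on the weight, and are defined in section 2.

\begin{theorem}\label{main}
Let $N\geq1$ and $k\geq3$, and let $j\geq0$ be even.

a) Let $\mathcal D^*(N)$ be the expression \eqref{master} formed with the paramodular column of Table 1. Then
$$\dim S_{k,j}(\K(N))=\delta_{k,3}\delta_{j,0}+\sum_{d^2\mid N}\mu(d)\,\mathcal D^*(N/d^2).$$

b) Multiply the value at $N=1$ of each entry of the paramodular column by the product of the corresponding Klingen factors over $p^n\parallel N$. Let $\mathcal D'(N)$ be the expression \eqref{master} formed with these numbers. Then
$$\dim S_{k,j}(\Gamma_0'(N))=\delta_{k,3}\delta_{j,0}+\mathcal D'(N).$$
\end{theorem}

\begin{proof}
Propositions \ref{spectral} and \ref{geometric}, together with section 4, give
$$\sum_{d^2\mid N}\big(\dim S_{k,j}(\K(N/d^2))-\delta\big)=\mathcal D^*(N).$$
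M\"obius inversion gives a). The same two propositions and section 5 give b).
\end{proof}

The dimension of $S_{3,0}(\Gamma)$ is the geometric genus of the threefold $\Gamma\backslash\HH_2$.

\begin{corollary}\label{genus}
We have $S_{3,0}(\Gamma_0'(N))=0$ if and only if $N\leq12$ or $N\in\{14,15,16,18,20\}$.
\end{corollary}

\begin{proof}
Gritsenko \cite{Gr} showed that the subspace $S_{3,0}(\K(N))$ is nonzero unless $N$ is in this list or $N\in\{24,30,36\}$. Vanishing passes to divisors of $N$. So it suffices to evaluate the five terms of \eqref{master}, in order, for the following levels.
$$\renewcommand{\arraystretch}{1.2}\begin{array}{c|cccccccccc}
N&11&12&14&15&16&18&20&24&30&36\\\hline
m&0&\frac52&3&3&3&8&7&13&36&47\\
O&-\frac32&-7&-6&-6&-\frac{31}4&-\frac{31}2&-\frac{31}2&-30&-54&-73\\
P&1&7&4&4&8&14&10&20&24&49\\
Q&0&2&0&0&0&-\frac72&3&8&5&-5\\
B&-\frac12&-\frac{11}2&-2&-2&-\frac{17}4&-4&-\frac{11}2&-11&-8&-11\\\hline
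\dim&0&0&0&0&0&0&0&1&4&8
\end{array}$$
The last row is the column sum plus $\delta=1$.
\end{proof}

\begin{remark}
The theorem gives $\dim S_{k,0}(\Gamma_0'(4))=1,3,9,19$ for $k=7,8,10,12$, and $\dim S_{k,0}(\K(8))=6,12$ for $k=10,12$, in agreement with \cite{RSY} and \cite{PSY1}. It also gives $\dim S_{3,0}(\K(312))=42$. Removing the $23$ Gritsenko lifts leaves the $19$ forms of general type found in \cite{ALRTV}.
\end{remark}

\begin{landscape}
\begin{table}[h!]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{The terms of \eqref{master}. In the last two columns $\psi,\nu_x,\nu_\infty$ are evaluated at $q$, $\rho_i$ is the number of roots of $F_i$ modulo $q$, and $T$ is given by \eqref{T}. An exceptional factor replaces the general one.}
\vspace{1ex}
\begin{tabular}{c|c|l|l|l}
&$F_i$&paramodular (starred) value&Klingen factor at $q=p^n$&exceptional factor\\\hline
$m_1$&$\Phi_1^4$&$-\frac1{720}\sum_{d\mid N}d^2$&$p^{3n-3}(p+1)(p^2+1)$&\\
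$m_2$&$\Phi_1^2\Phi_2^2$&$\frac1{144}\big(7\tau(N)-3\tau(\frac N2)+12\tau(\frac N4)\big)$&$2\psi$&$p=2$: $\frac{11}7\psi,\frac{20}7\psi$ for $n=1,2$; then $\frac{32}7\psi$\\
$m_3$&$\Phi_1^2\Phi_4$&$-\frac1{12}\big(\tau(N)+3\tau(\frac N2)\big)$&$\psi+\nu_0$&$p=2$: $2\psi+\delta_{n,1}$\\
$m_4$&$\Phi_1^2\Phi_3$&$-\frac1{18}\big(\tau(N)+8\tau(\frac N3)\big)$&$\psi+\nu_{-1}$&$p=3$: $3\psi+\delta_{n,1}$\\
$m_5$&$\Phi_1^2\Phi_6$&$-\frac1{18}\tau(N)$&$\psi+\nu_{-1}$&\\
$m_6$&$\Phi_4^2$&$-\frac1{24}\sum_{d\mid N}d\chi_{-4}(d)$&$\psi\nu_0$&\\
$m_7$&$\Phi_3^2$&$-\frac1{18}\sum_{d\mid N}d\chi_{-3}(d)$&$\psi\nu_{-1}$&\\
$m_8$&$\Phi_3\Phi_4$&$\frac13\tau(N)$&$\rho_8$&\\
$m_9$&$\Phi_3\Phi_6$&$\frac19\big(4\tau(N)-6\tau(\frac N2)+6\tau(\frac N4)\big)$&$\rho_9$&\\
$m_{10}$&$\Phi_5$&$\frac45\sum_{d\mid N}\chi_5(d)$&$\rho_{10}$&\\
$m_{11}$&$\Phi_8$&$\frac12\sum_{d\mid N}\chi_8(d)$&$\rho_{11}$&\\
$m_{12}$&$\Phi_{12}$&$\frac16\sum_{d\mid N}\chi_{12}(d)$&$\rho_{12}$&\\\hline
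$O_{x,y}$, $x\neq y$&&$(\epsilon_x*\epsilon_y)(N)$&$\nu_x\nu_y$&\\
$O_{2,2}$&&$N\tau(N)$&$\psi\big((p+1)^2p^{n-2}-p^{\lfloor n/2\rfloor-1}-p^{\lceil n/2\rceil-1}\big)$&\\
$O_{0,0}$&&$\chi_{-4}(N)\tau(N)$&$(1+\chi_{-4}(q))\nu_\infty$&$p=2$: $\rho_2$\\
$O_{-1,-1}$&&$\chi_{-3}(N)\tau(N)$&$\frac12(1+\chi_{-3}(q))\nu_\infty+\nu_{-1}$&$p=3$: $\rho_4$\\\hline
$P_2$&&$(\kappa*\epsilon_2)(N)$&$\sum_{dd'=q}\varphi(\min(d,d'))\psi(d)\psi(d')$&\\
$P_x$, $x=0,-1$&&$(\kappa*\epsilon_x)(N)$&$\sum_{dd'=q}\varphi(\min(d,d'))\nu_x(\max(d,d'))$&\\\hline
$Q_2$&&$\sum_{t\mid N}\gcd(t,N/t)^2$&$\sum_{n_1+n_2+n_3=n}T(n_1,n_2,n_3)$&\\
$Q_{-2}$&&$\tau(N)+3\tau(\frac N4)$&same sum, over $\min(n_2,n-n_2)\leq\val(2)$&\\
$Q_x$, $|x|\leq1$&&$\sum_{t\mid N}\gcd(t,N/t,2-x)$&$\nu_\infty+\nu_x$&$p=2-x$: $3$ for $n=1$; then $p^{\lfloor n/2\rfloor}+p^{\lceil n/2\rceil}$\\\hline
$B_-$&&$\tau(N)+2\tau(\frac N4)+\tau(\frac N{16})$&$2\nu_\infty$&$p=2$: $4,11,22,34$ for $n\leq4$; then $6\nu_\infty$
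\end{tabular}
\end{table}
\end{landscape}

\end{document}
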